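# Screening with nonseparable costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Screening models usually assume that the cost of a menu is the sum of the costs of the units sold. This paper lets costs depend on the whole distribution of qualities. We characterize the technologies under which, for every demand, a monopolist gives no buyer more than the efficient quality. The condition is weaker than submodularity, and equivalent to it if costs are convex. We also characterize the smooth technologies that preserve efficiency at the top. Finally, we study competition in menus for two classes of technologies with increasing returns, each of which includes digital goods. For every demand there is a pure-strategy equilibrium in which each buyer's quality lies between its monopoly and efficient levels.

Keywords: Screening, Nonseparable Costs, Digital Goods, Contestable Markets.
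JEL codes: D42, D43, D82, L12.

## 1 Introduction

Sellers of software, data, chips and cloud services offer several versions of one product, and the versions are rarely made independently. They share a development effort, a production line or a stock of computing power. The theory of Mussa and Rosen (1978) leaves these links out: each unit has its own cost, and costs add up. Three conclusions of that theory are standard. A monopolist gives no buyer more than the efficient quality. The highest type gets exactly the efficient quality. Price competition among identical firms has an equilibrium, which undoes the distortions.

Dall'Ara and Sartori (2026) ask whether the lessons of screening survive when costs do not add up. They study digital goods, whose cost depends only on the highest quality supplied. Distortions remain downward, but they reach the highest type. Competition among firms that invest before they set prices lowers the highest quality further. Their paper ends by proposing costs that depend on the entire allocation, with economies of scale and damaging costs as examples.

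We treat this general problem. The cost is any lower semicontinuous function of the distribution of qualities. Utility has strictly increasing differences, and we impose no regularity condition on types. It helps to regard each quality as a stack of *upgrades*, and an allocation as the number of buyers who get each upgrade.

The first result says exactly when distortions are downward. Suppose that, at given upgrade prices, a firm would not gain by withdrawing any part of its output. The technology has *no crowding out* if those prices also cover the cost of topping up any other allocation so that it contains this output. Theorem 1 shows that distortions are downward for every demand if and only if the technology has no crowding out.

The condition separates technologies that look alike. Suppose that a digital good needs an input to run, such as computing power. Distortions are always downward if and only if the cost of the input is concave. If the input is scarce, the monopolist can develop a better product than a planner would.

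The second result says exactly when a smooth technology preserves efficiency at the top. The first unit of a new upgrade must cost the same whatever else is produced, and new upgrades must not become cheaper at scale (Theorem 2).

The third result concerns firms that post menus and then produce what they sell. With increasing returns and substitute products, such games can lack pure-strategy equilibria, because a rival can take one segment of the market and leave the rest unprofitable. Theorem 3 shows that an equilibrium exists for every demand if each upgrade has a concave cost, or if a single investment lowers unit costs. In the equilibrium that we construct, every buyer gets at least his monopoly quality and at most his efficient quality. For digital goods, the harm that competition does to the highest quality therefore depends on investment being sunk before prices are set.

**Outline.** After reviewing related work, we give the model and the monopoly results in Section 2. Section 3 applies them to specific technologies. Section 4 covers a continuum of qualities and competition. Proofs not given in the text are in the Appendix.

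**Related literature.** The closest paper is Dall'Ara and Sartori (2026), which builds on Mussa and Rosen (1978), Maskin and Riley (1984) and Deneckere and McAfee (1996). Other particular nonseparable costs include capacity (Gale and Holmes, 1993) and fixed inventories (Loertscher and Muir, 2022). Spence (1975) shows that a monopolist restricted to one quality can overprovide it. The description of menus by upgrades is standard (Wilson, 1993; Johnson and Myatt, 2006).

That submodular costs give downward distortion follows from the lattice methods of Topkis (1978). Segal (1999) and Csorba (2008) use such methods for contracting with externalities. Our contribution is the exact condition, a converse in the spirit of Milgrom and Shannon (1994). The condition is built on the incremental-cost test of Faulhaber (1975). Its necessity uses the equal-revenue demands familiar from Kremer and Snyder (2015).

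Theorem 3 belongs to the theory of sustainable prices (Panzar and Willig, 1977; Baumol, Panzar and Willig, 1982). The multiproduct existence results that we know restrict demand or market size as well as costs (Spulber, 1984; Mirman, Tauman and Zang, 1985; Iehlé, 2008). Demange and Henriet (1991) obtain existence from an ordering of preferences, but for single-product firms. Our firms offer menus and have economies of scope. Our recursion is inspired by Miyazaki (1977) and by serial cost sharing (Moulin, 1994).

## 2 Model and results

### 2.1 Model

There is one seller (she) and a unit mass of buyers. We index a buyer (he) by his *rank* $z\in[0,1]$, the mass of buyers with a higher type. Ranks are private information. The qualities, or *versions*, are $0,1,\dots,m$, and *upgrade* $s$ is the step from $s-1$ to $s$. Rank $z$ gets payoff $u(q,z)-t$ from quality $q$ and transfer $t$, where

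$$u(q,z)=\sum_{s\le q}P_s(z).$$

A *demand* is a list $P=(P_1,\dots,P_m)$ of continuous, strictly decreasing functions on $[0,1]$. We measure utility net of any separable unit cost, so $P_s$ may be negative.

The *profile* of an allocation is the vector $x$ in which $x_s$ is the mass of buyers with quality at least $s$. The set of profiles is

$$X=\{x\in\mathbb R^m: 1\ge x_1\ge\dots\ge x_m\ge0\}.$$

We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. The *top quality* $\tau(x)$ is the largest $s$ with $x_s>0$, and $\tau(0)=0$. The profile $x|_j$ is $x$ with all coordinates above $j$ set to zero.

A *technology* is a lower semicontinuous cost function $C\colon X\to\mathbb R$ with $C(0)=0$. Separable costs are the linear functions $k\cdot x$. The cost of a digital good is $c(\tau(x))$, with $c$ nondecreasing.

### 2.2 Efficient and monopolist allocations

The seller chooses a deterministic mechanism that is incentive compatible and individually rational. Define

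$$W(x)=\sum_s\int_0^{x_s}P_s(z)\,dz-C(x),\qquad \Pi(x)=\sum_s x_sP_s(x_s)-C(x).$$

**Lemma 1.** *In every incentive-compatible, individually rational mechanism with profile $x$, quality is nonincreasing in rank. For some $r\ge0$, profit is $\Pi(x)-r$ and rank $z$ gets*

$$U(z)=r+\sum_s\big(P_s(z)-P_s(x_s)\big)^+.$$

*Pricing each upgrade $s$ at $P_s(x_s)$ implements $x$ with $r=0$. The highest welfare among allocations with profile $x$ is $W(x)$, attained only by the nonincreasing one, up to null sets.*

A profile is *efficient* if it maximizes $W$ and *monopolist* if it maximizes $\Pi$. Both exist, because $X$ is compact and the objectives are upper semicontinuous. We denote them by $x^\star$ and $x^M$. By Lemma 1, $x^M\le x^\star$ means that almost every buyer gets at most his efficient quality.

### 2.3 Downward distortion

A vector of upgrade prices $p\in\mathbb R^m$ *passes the incremental-cost test at $x$* if

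$$C(x)-C(w)\le p\cdot(x-w)\quad\text{for all } w\in X \text{ with } w\le x.$$

At such prices, no withdrawal of output saves more than it loses.

**Definition 1.** The technology has *no crowding out* if, for all $x,y\in X$ and every $p$ that passes the test at $x$,

$$C(x\vee y)-C(y)\le p\cdot(x\vee y-y).\tag{1}$$

The definition involves costs alone. It says that upgrades which pay their way at $x$ still do so when the firm makes more of other upgrades.

**Theorem 1.** *For every technology, the following are equivalent.*

*(i) For every demand, $x^M\le x^\star$ for all monopolist $x^M$ and all efficient $x^\star$.*

*(ii) For every demand, $x^M\le x^\star$ for some monopolist $x^M$ and some efficient $x^\star$.*

*(iii) The technology has no crowding out.*

To see that (iii) implies (i), let $x$ be monopolist and put $p_s=P_s(x_s)$. Reducing output raises prices, so for $w\le x$,

$$p\cdot x-C(x)=\Pi(x)\ge\Pi(w)\ge p\cdot w-C(w).$$

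Hence $p$ passes the test at $x$. For any $y$, inequality (1) then gives

$$W(x\vee y)-W(y)\ge\sum_{s:\,x_s>y_s}\int_{y_s}^{x_s}\big(P_s(z)-P_s(x_s)\big)\,dz.\tag{2}$$

The right side is positive unless $x\le y$. So every efficient $y$ lies above $x$.

The converse builds a demand from a violation of (1). Where $x_s>y_s$, demand is flat at $p_s$, so the seller and the planner value the upgrade equally. Elsewhere demand is steep, so the seller stops at $x_s$ while the planner goes on to $y_s$. The planner's extra output then crowds out the first group of upgrades. A further step is needed when $y$ contains qualities that the seller does not offer, since costs can jump when a quality is introduced.

Recall that $C$ is *submodular* if $C(x\vee y)+C(x\wedge y)\le C(x)+C(y)$. For smooth costs, this means that making more of one upgrade never raises the marginal cost of another.

**Proposition 1.** *Every submodular technology has no crowding out. Every convex technology with no crowding out is submodular. There is a smooth, increasing technology with no crowding out that is not submodular.*

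The two conditions differ under increasing returns. A monopolist's price must then cover the average cost of an upgrade, which exceeds its marginal cost. Other output can raise the marginal cost somewhat without making the planner want less of the upgrade.

**Remark 1.** Suppose that $C$ is nondecreasing, as it is when damaging is free. Then Theorem 1 also holds with demands restricted to $P\ge0$ and Definition 1 restricted to $p\ge0$.

### 2.4 Efficiency at the top

The highest types get quality $\tau(x)$. Efficiency at the top therefore means $\tau(x^M)=\tau(x^\star)$. Call a demand *linear* if every $P_s$ is affine.

**Theorem 2.** *Let $C$ be continuously differentiable. The following are equivalent.*

*(i) For every demand, all monopolist and efficient profiles have the same top quality.*

*(ii) For every linear demand, some monopolist profile and some efficient profile have the same top quality.*

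*(iii) There is $k\in\mathbb R^m$ such that, for all $x\in X$, all $s$ and all $j\ge 0$,*

$$\partial_sC(x)=k_s\ \text{ if } x_s=0,\qquad C(x)-C(x|_j)\ge\sum_{s>j}k_sx_s.\tag{3}$$

*In that case, the top quality is the smallest maximizer of $u(q,0)-\sum_{s\le q}k_s$.*

The seller and the planner agree on the value of the first unit of a new upgrade, since that unit leaves no rents. They can still disagree for two reasons. They make different amounts of the lower upgrades, which may change the cost of that unit. Or the upgrade may be worthwhile only at a scale at which rents are positive. The two parts of (3) exclude these reasons in turn.

## 3 Interpretation

### 3.1 Digital goods and economies of scale

The following technologies are submodular, and so is any sum of them:

- $\sum_s c_s(x_s)$, for functions $c_s$ of any shape;
- $\kappa(k\cdot x)$, with $k\ge0$ and $\kappa$ concave;
- $\sum_q\kappa_q(x_q-x_{q+1})$, with each $\kappa_q$ convex and $x_{m+1}=0$.

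The first family contains separable costs. It also contains digital goods, for which $c_s$ is the fixed cost $c(s)-c(s-1)$. The second describes economies of scale in a shared input, and the third describes congestion within each version. Distortions are downward in all these cases.

Now consider a digital good that is costly to run as well as to develop. Upgrade $s$ uses $k_s>0$ units of an input for each buyer.

**Corollary 1.** *Let $m\ge2$ and $C(x)=c(\tau(x))+\kappa(k\cdot x)$, with $c$ nondecreasing and $\kappa$ twice continuously differentiable on $[0,\sum_sk_s]$. Distortions are downward for every demand if and only if $\kappa$ is concave.*

The failure can occur with the most common preferences. Let $m=2$ and $P_1(z)=P_2(z)=1-z$, which corresponds to utility $\theta q$ with uniform $\theta$. The cost is $\frac12(x_1+2x_2)^2$, plus a development cost $f\in[0,1/84)$ if $x_2>0$.

The first-order conditions give $x^\star=(1/2,0)$. Without quality 2, the seller earns at most $1/6$. With it, she earns $5/28-f>1/6$, at $x^M=(2/7,1/14)$. She thus develops a quality that the planner does not. Excluding low types frees the input, which makes the better product cheaper to run.

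### 3.2 Damaging costs

Let $m=2$, and add to the digital cost a fixed cost $d>0$ of maintaining a damaged version, paid when $0<x_2<x_1$. For large $p_2$, the prices $p=(3d/2,p_2)$ pass the test at $x=(1,1/3)$. For $y=(2/3,2/3)$, the left side of (1) is $d$ and the right side is $d/2$.

So every positive damaging cost of this form produces crowding out. For some utilities and unit costs, the monopolist gives some buyers more than the efficient quality.

## 4 Extensions

### 4.1 A continuum of qualities

Let the set of qualities be $[0,\bar q]$, and replace sums over $s$ by integrals. A demand $P_s(z)$ is measurable in $s$, continuous and strictly decreasing in $z$, and bounded in absolute value by an integrable function of $s$. Profiles are nonincreasing functions from $(0,\bar q]$ to $[0,1]$, and they form a compact set in $L^1$. Costs are lower semicontinuous in $L^1$, and prices are integrable.

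**Proposition 2.** *With a continuum of qualities, Lemma 1 holds, and (iii) implies (i) in Theorem 1. If $C$ is nondecreasing, the three statements of Theorem 1 are equivalent.*

This setting includes the cost function of Dall'Ara and Sartori (2026), which is nondecreasing and submodular.

### 4.2 Competition

We return to finitely many qualities and consider two forms of increasing returns.

A *stage technology* is $C(x)=\sum_sc_s(x_s)$, where each $c_s$ is nondecreasing and concave with $c_s(0)=0$. Each $c_s$ may jump at zero.

An *investment technology* is a technology that satisfies, for $x\neq0$,

$$C(x)=\inf_{a\in A}\{f(a)+k(a)\cdot x\}.$$

Here $A\subseteq\mathbb R$, $f\ge0$, $k(a)\in[0,\infty]^m$ is nonincreasing in $a$, and $0\cdot\infty=0$. Investment lowers unit costs and can make new qualities feasible. Digital goods belong to both classes.

**Description of the game.** Two or more firms have the technology $C$. They simultaneously post *tariffs* $T\in(\mathbb R\cup\{\infty\})^m$, where $T_q$ is the price of version $q$ and $T_0=0$. Buyers choose at the lowest posted prices, and ties between firms go to the lowest index. Each firm then produces what it sells and pays the cost of its own profile. We write $x^C$ for the profile of the whole market.

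**Results.** This is the contract-posting timing of Rothschild and Stiglitz (1976). Dall'Ara and Sartori (2026) note that games with this timing can lack equilibria, and they study a game in which investment is sunk and observed first.

**Theorem 3.** *Let $C$ be a stage or an investment technology. For every demand:*

*(i) There is a pure-strategy equilibrium with $x^C\le x^\star$ for every efficient $x^\star$.*

*(ii) In every pure-strategy equilibrium, all firms earn zero profit, and $x^C\ge x^M$ for some monopolist $x^M$.*

In particular, if the monopolist profile is unique, no pure-strategy equilibrium lowers the top quality or the quality of any buyer.

The difficulty in (i) is that a rival can serve low and high types and skip those in between. For stage technologies, we add versions one at a time. Each new version gets the lowest price that is consistent with breaking even and with raising no earlier price.

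Suppose that a rival profits while skipping the buyers of version $l$. We cut the rival's tariff and the previous tariff at $l$ and exchange their upper parts. This leaves the sum of profits unchanged. One of the new tariffs is an entry that was ruled out at the previous step. So the other serves the whole market at a profit, and the price of the new version was not the lowest possible.

## 5 Conclusion

Downward distortion does not need separable costs. It holds for every demand exactly when upgrades do not crowd each other out. Efficiency at the top is more fragile, since spillovers onto a new quality or economies of scale in it destroy the property. Competition in menus has an equilibrium, and moves every buyer weakly toward efficiency, for two broad forms of increasing returns.

Some questions remain open. We have considered deterministic mechanisms, and we prove Theorems 2 and 3 for finitely many qualities. Theorem 3 gives sufficient conditions on the technology, and we do not characterize all technologies for which an equilibrium always exists.

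## A Proofs

### A.1 Proofs for Section 2

**Proof of Lemma 1.** At the prices $P_s(x_s)$, rank $z$ gains from upgrade $s$ if $z<x_s$ and loses if $z>x_s$. Since $x$ is nonincreasing, these prices implement any nonincreasing allocation $\mathbf q$ with profile $x$. Revenue is $\sum_sx_sP_s(x_s)$, and payoffs are $U_x(z)=\sum_s(P_s(z)-P_s(x_s))^+$.

Strictly increasing differences force every incentive-compatible allocation to be nonincreasing. Let $U$ be the payoff function of an incentive-compatible mechanism with allocation $\mathbf q$. For $z<z'$, put $\Delta_s=P_s(z)-P_s(z')$. Both $U(z)-U(z')$ and $U_x(z)-U_x(z')$ lie between $\sum_{s\le\mathbf q(z')}\Delta_s$ and $\sum_{s\le\mathbf q(z)}\Delta_s$.

Along a partition of mesh $h$, each upgrade contributes to the gap between these bounds in at most one cell. So $U-U_x$ varies along the partition by at most $\sum_s\omega_s(h)$, where $\omega_s$ is the modulus of continuity of $P_s$. Letting $h\to0$ shows that $U-U_x$ is the constant $r=U(1)\ge0$.

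Finally, the surplus from upgrade $s$ is highest exactly when it goes to the ranks below $x_s$. ∎

**Proof of Theorem 1.** The text shows that (iii) implies (i), and (i) implies (ii). Assume (ii).

*Step 1: limits of demands.* A *limit demand* is a list of nonincreasing, upper semicontinuous functions $P_s\colon[0,1]\to[-\infty,\infty)$ with $P_s(0)$ finite. Define $W$ and $\Pi$ by the same formulas. We claim that some maximizer $a$ of $\Pi$ and some maximizer $b$ of $W$ satisfy $a\le b$.

The functions

$$P^n_s(z)=\max_{v\in[0,1]}\big\{\max\{P_s(v),-n\}-n|z-v|\big\}+\frac{1-z}{n}$$

are demands that decrease pointwise to $P$. The corresponding objectives $\Pi^n$ and $W^n$ decrease pointwise to $\Pi$ and $W$. By (ii) they have maximizers $a^n\le b^n$, which converge along a subsequence to some $a\le b$.

For $n\ge n_0$ and any $w$, we have $\Pi^{n_0}(a^n)\ge\Pi^n(a^n)\ge\Pi(w)$. Upper semicontinuity gives $\Pi^{n_0}(a)\ge\Pi(w)$. Letting $n_0\to\infty$ shows that $a$ maximizes $\Pi$. The argument for $b$ is the same.

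*Step 2: inequality (1) holds if $\tau(y)\le\tau(x)$.* Let $p$ pass the test at $x$. There is $\gamma\in(0,1]$ with $x_s\ge\gamma$ whenever $y_s>x_s$. Let $J=\{s:x_s>y_s\}$, $\varepsilon>0$ and $L\ge2/\gamma$. Define a limit demand as follows.

- For $s\in J$, $P_s$ equals $p_s+\varepsilon$ on $[0,x_s]$ and $-\infty$ beyond.
- For $s\notin J$, $P_s$ equals $L^2$ on $[0,x_s]$, $L$ on $(x_s,y_s]$ and $-\infty$ beyond.

Step 1 gives maximizers $a\le b\le x\vee y$. Let $s\notin J$ and $w_s\le y_s$. The revenue from upgrade $s$ at $w_s$ falls short of its value at $x_s$ by at least $L|w_s-x_s|$. The surplus falls short of its value at $y_s$ by at least $L|w_s-y_s|$.

Put $\phi(w)=\sum_{s\in J}(p_s+\varepsilon)w_s-C(w)$. Comparing $a$ with $x$, and $b$ with $y$, gives

$$\phi(a)-L\sum_{s\notin J}|a_s-x_s|\ge\phi(x),\qquad \phi(b)-L\sum_{s\notin J}|b_s-y_s|\ge\phi(y).$$

Let $(a',b')$ be a limit point of $(a,b)$ as $L\to\infty$. The function $\phi$ is upper semicontinuous and bounded above. Hence $a'=x$ and $b'=y$ off $J$, with $\phi(a')\ge\phi(x)$ and $\phi(b')\ge\phi(y)$.

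Thus $a'\le x$ and $C(x)-C(a')\ge(p+\varepsilon)\cdot(x-a')$, where $\varepsilon$ is added to every coordinate. The test forces $a'=x$. Since $a'\le b'\le x\vee y$, we get $b'=x\vee y$. Then $\phi(b')\ge\phi(y)$ is (1) for the prices $p+\varepsilon$. Let $\varepsilon\to0$.

*Step 3: inequality (1) holds if $\tau(y)>\tau(x)$.* Let $p$ pass the test at $x$, and put $l=\tau(y)$. Take $\varepsilon>0$ and $0<\delta<\eta\le y_l$. Let $Z=\{s\le l:x_s<\eta\}$, and let $\bar x\in X$ equal $\eta$ on $Z$ and $x$ elsewhere. Define a limit demand as follows.

- For $s\notin Z$, $P_s$ equals $p_s+\varepsilon$ on $[0,x_s]$ and $-\infty$ beyond.
- For $s\in Z$, $P_s(z)$ equals $\eta/\max\{z,\delta\}$ on $[0,\eta]$ and $-\infty$ beyond.

Step 1 gives maximizers $a\le b\le\bar x$. An upgrade in $Z$ yields surplus at most $\eta(1+\log(\eta/\delta))$. This bound is attained at $\bar x$, and it diverges as $\delta\to0$. The other terms of $W$ do not depend on $\delta$ and are bounded above. Since $W(b)\ge W(\bar x)$, for each $\eta$ we can choose $\delta$ so that $\tau(b)=l$.

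An upgrade in $Z$ yields revenue at most $\eta$, whatever $\delta$ is. Comparing $a$ with $x$ therefore gives

$$(p+\varepsilon)\cdot a-C(a)\ge(p+\varepsilon)\cdot x-C(x)-O(\eta).$$

As $\eta\to0$, we have $\bar x\to x$. Every limit point of $a$ lies below $x$, and it equals $x$ by lower semicontinuity and the test. Hence $b\to x$.

Since $b$ maximizes $W$ and each $P_s$ is nonincreasing, the prices $P_s(0)$ pass the test at $b$. Apply Step 2 to $b$ and $y$. On $Z$ we have $b_s\le\eta\le y_s$, so only the prices off $Z$ enter:

$$C(b\vee y)-C(y)\le(p+\varepsilon)\cdot(b\vee y-y).$$

Let $\eta\to0$, use lower semicontinuity, and let $\varepsilon\to0$. ∎

**Proof of Remark 1.** If $P\ge0$, the monopolist's prices are nonnegative, so sufficiency is unchanged. For necessity, take $p\ge0$ and replace $-\infty$ by $0$ in Steps 2 and 3. The demands in Step 1 are then nonnegative. Replace $a$ and $b$ by their minima with $x\vee y$ in Step 2, and with $\bar x$ in Step 3. They remain ordered maximizers because $C$ is nondecreasing, and the rest of the proof applies. ∎

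**Proof of Proposition 1.** If $C$ is submodular and $p$ passes the test at $x$, then

$$C(x\vee y)-C(y)\le C(x)-C(x\wedge y)\le p\cdot(x-x\wedge y)=p\cdot(x\vee y-y).$$

Next let $C$ be convex with no crowding out. Take $x,y$ in the interior of $X$. Put $e=x\vee y-y$, $g(t)=C(x\wedge y+te)$ and $h(t)=C(y+te)$. These functions are convex and Lipschitz on $[0,1]$.

Let both be differentiable at $t\in(0,1)$. A subgradient $p$ of $C$ at $v=x\wedge y+te$ passes the test at $v$, and $p\cdot e=g'(t)$. For $t'<t$ we have $v\vee(y+t'e)=y+te$, so (1) gives $h(t)-h(t')\le(t-t')g'(t)$. Thus $h'\le g'$ almost everywhere, and integration gives the submodular inequality.

For general $x,y$, apply this to $(1-\varepsilon)x+\varepsilon w$ and $(1-\varepsilon)y+\varepsilon w$ with $w$ interior. A finite, lower semicontinuous convex function is continuous along segments, so we can let $\varepsilon\to0$.

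Finally, let $m=2$ and

$$C(x)=4x_1+4x_2-x_1^2-x_2^2-x_1x_2(1-x_2).$$

This function is increasing and concave in each coordinate. Its cross derivative $2x_2-1$ is positive for $x_2>1/2$, so it is not submodular. Its average incremental costs are

$$A_1(x)=\frac{C(x)-C(x_2,x_2)}{x_1-x_2}=4-x_1-2x_2+x_2^2,$$

$$A_2(x)=\frac{C(x)-C(x_1,0)}{x_2}=4-x_2-x_1(1-x_2).$$

Each $A_s$ is nonincreasing in the other coordinate. Inequality (1) is immediate if $x$ and $y$ are ordered. Otherwise $x_s>y_s$ for exactly one $s$. Concavity in that coordinate, the monotonicity of $A_s$ and the test give

$$\frac{C(x\vee y)-C(y)}{x_s-y_s}\le A_s(x\vee y)\le A_s(x)\le p_s.\qquad∎$$

**Proof of Theorem 2.** *(iii) implies (i).* Let $x$ be monopolist or efficient, and put $\tau=\tau(x)$ and $v_s=P_s(0)-k_s$. If $x_s>0$, both the revenue and the surplus from upgrade $s$ are less than $P_s(0)x_s$. Comparing $x$ with $x|_j$ and using (3) gives $S_j:=\sum_{s>j}v_sx_s>0$ for all $j<\tau$. Summation by parts yields

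$$\sum_{s=j+1}^{\tau}v_s=\frac{S_j}{x_{j+1}}+\sum_{s=j+1}^{\tau-1}S_s\Big(\frac1{x_{s+1}}-\frac1{x_s}\Big)>0.$$

For $l>\tau$, it is feasible to add a small amount of each upgrade $\tau+1,\dots,l$. By (3), the derivative of either objective in this direction is $\sum_{s=\tau+1}^lv_s$, which must be nonpositive. So $\tau$ is the smallest maximizer of $\sum_{s\le q}v_s$.

Statement (i) implies (ii). Assume (ii), and put $k_s=\partial_sC(0)$.

*The first part of (3).* For $s=1$ there is nothing to prove. Let $s\ge2$ and $\tau(y)=s-1$. Suppose that some $v$ lies strictly between $\partial_sC(y)$ and $\partial_sC(y/2)$. Consider the linear demand

$$P_i(z)=L(y_i-z)\ \ (i<s),\qquad P_s(z)=v-Lz,\qquad P_i(z)=-L(1+z)\ \ (i>s).$$

Put $R(x)=vx_s-L\sum_{i>s}x_i-C(x)$. Up to constants,

$$W(x)=R(x)-\tfrac L2\|x-y\|^2,\qquad\Pi(x)=R(x)-L\|x-y/2\|^2.$$

As $L\to\infty$, efficient profiles tend to $y$ and monopolist profiles tend to $y/2$. For large $L$, all of them have $x_{s-1}>0$. They also have $x_i=0$ for $i>s$, because $C$ is Lipschitz.

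Near the limit at which $\partial_sC>v$, optimality requires $x_s=0$. Near the other limit, it requires $x_s>0$. This contradicts (ii). Hence $\partial_sC(y)=\partial_sC(y/2)$, and iteration gives $\partial_sC(y)=k_s$. By continuity, this holds whenever $y_s=0$.

*The second part of (3).* Suppose that it fails for some $j$. Then, for some $\delta>0$, the function

$$h(x)=C(x|_j)-C(x)+\sum_{s>j}(k_s-\delta)x_s$$

is positive somewhere. By the first part and the uniform continuity of $\nabla C$, we have $h(x)\le0$ whenever $x_{j+1}$ is small. So the ratio $h(x)/\sum_{s>j}x_s^2$ attains a maximum $\lambda>0$ on $\{x_{j+1}>0\}$, say at $y$. Consider the linear demand

$$P_s(z)=L(y_s-z)\ \ (s\le j),\qquad P_s(z)=k_s-\delta-\tfrac32\lambda z\ \ (s>j).$$

If $x_{j+1}>0$, then $\Pi(x)-\Pi(x|_j)=h(x)-\frac32\lambda\sum_{s>j}x_s^2<0$. So every monopolist profile has top quality at most $j$.

On the other hand, $W(y)-W(y|_j)=\frac14\lambda\sum_{s>j}y_s^2$ is positive and independent of $L$. If $\tau(x)\le j$ and $\ell$ is a Lipschitz constant of $C$, then

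$$W(x)-W(y|_j)\le\ell\,\big\|x-y|_j\big\|-\tfrac L2\big\|x-y|_j\big\|^2\le\frac{\ell^2}{2L}.$$

For large $L$, every efficient profile therefore has top quality above $j$. This contradicts (ii). ∎

### A.2 Proofs for Section 3

**Proof of Corollary 1.** If $\kappa$ is concave, $C$ is submodular. Otherwise $\kappa''>0$ near $t\sum_sk_s$ for some $t\in(0,1)$. For small $\varepsilon>0$, let $x=(t+2\varepsilon,t,\dots,t)$ and $p_1=k_1\kappa'(k\cdot x)$.

Given $w\le x$, put $w'=w\vee(t,\dots,t)$. Local convexity gives $C(x)-C(w')\le p_1(x_1-w_1')$. Since $0\le w_1'-w_1\le t-w_2$, the quantity $C(w')-C(w)-p_1(w_1'-w_1)$ is at most a constant times $\sum_{s\ge2}(t-w_s)$. This bound covers any saving in development cost, because such a saving requires $w_m=0$. So $p$ passes the test at $x$ if $p_2,\dots,p_m$ are large.

Let $y=(x_1-\eta,t+\varepsilon,t,\dots,t)$. As $\eta\downarrow0$,

$$\frac{C(x\vee y)-C(y)}{\eta}\to k_1\kappa'(k\cdot x+k_2\varepsilon)>p_1.$$

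Hence (1) fails, and Theorem 1 applies. ∎

### A.3 Proofs for Section 4

**Proof of Proposition 2.** The proof of Lemma 1, inequality (2) and Step 1 of Theorem 1 hold with integrals, by dominated and monotone convergence. In Step 1 we require $P_s(0)$ to be integrable. Now let $C$ be nondecreasing.

Step 2 uses only the existence of $\gamma$, which holds if $\tau(y)<\tau(x)$. If $\tau(y)=\tau(x)>0$, apply it to $y|_l$ with $l<\tau(y)$, and use $C(y|_l)\le C(y)$ to get

$$C(x\vee y|_l)-C(y)\le p\cdot(x\vee y|_l-y|_l).\tag{4}$$

Letting $l\uparrow\tau(y)$ gives (1), by lower semicontinuity.

In Step 3, fix $l$ strictly between $\tau(x)$ and $\tau(y)$. The comparison of $b$ with $\bar x$ now shows that $\tau(b)\to l$ as $\delta\to0$, so we choose $\delta$ with $\tau(b)>l-\eta$. Apply Step 2 to $b$ and $y|_{\tau(b)}$, and bound $C(y|_{\tau(b)})$ by $C(y)$. Letting $\eta\to0$ and then $\varepsilon\to0$ gives (4), and hence (1). ∎

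The rest of the Appendix proves Theorem 3.

**Preliminaries.** Let $x(T)$ be the profile when all buyers choose from the tariff $T$. It is continuous in $T$, because almost every buyer has a unique best version. Put $n_q(w)=w_q-w_{q+1}$, with $w_{m+1}=0$. Version $q\geq1$ is *used* in $w$ if $n_q(w)>0$, and *sold* at $T$ if it is used in $x(T)$. With sums taken over used versions, define

$$\pi(E,w)=\sum_qE_q\,n_q(w)-C(w),\qquad\pi(T)=\pi(T,x(T)).$$

The function $\pi(T)$ is upper semicontinuous. Infinite prices can always be replaced by large finite ones without changing any choice.

An *entry against $T$* is a pair $(E,w)$ of a finite tariff $E\le T$ and a profile $w$ with the following property. For each $q$ used in $w$, rank $w_q$ weakly prefers $q$ to all lower versions, including $0$, at the prices $E$. The tariff $T$ is *strongly sustainable* if $\pi(T)\ge0$ and $\pi(E,w)\le0$ for every entry against $T$.

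**Lemma A.1.** *If $T$ is strongly sustainable, it is an equilibrium for all firms to post $T$. Moreover, with $x=x(T)$, the prices $p_s=P_s(x_s)$ pass the test at $x$.*

*Proof.* If all firms post $T$, no firm makes a loss. After a deviation, the lowest prices form a tariff $E\le T$. The deviator's profile satisfies $w\le x(E)$ and uses only versions sold at $E$. Such a version $q$ is optimal for rank $x_q(E)$, so rank $w_q$ prefers it to lower versions. The deviation is therefore an entry, and earns at most zero.

Next let $U$ and $r$ be as in Lemma 1 for the tariff $T$. For $q\ge1$, put

$$E_q=\sum_{s\le q}p_s-r=u(q,x_q)-U(x_q)\le T_q.$$

For $w\le x$, rank $w_q$ values each upgrade $s\le q$ at $p_s$ or more, so $(E,w)$ is an entry. Its profit is $p\cdot w-rw_1-C(w)$. Since $\pi(T)\ge 0$, we get $p\cdot w-C(w)\le r\le p\cdot x-C(x)$. ∎

We can *normalize* an entry without changing its profit. Lower the price of each unused version $q$ with $0<q<\tau(w)$ until rank $w_q$ is indifferent between $q$ and the next used version. Then $E_s-E_{s-1}\le P_s(w_s)$ for all $s\le\tau(w)$. So rank $w_q$ weakly prefers $q$ to all lower versions for every $q\le\tau(w)$, used or not.

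**Lemma A.2.** *Let $(E,w)$ be a normalized entry. Let $K_q\in[0,\infty]$ be unit costs, finite for $q\le\tau(w)$, with $K_0=0$. Put $\mu_q=\max_{0\le i\le q}(E_i-K_i)$, and call $q\ge1$ a* record *if $E_q-K_q=\mu_q$.*

*(a) If $w'\in X$ has $w_q'\ge w_q$ at every record, then $\sum_q\mu_qn_q(w')\ge\sum_q(E_q-K_q)n_q(w)$.*

*(b) If $G\ge E$ and $G_q=E_q$ at every record, then $x_q(G)\ge w_q$ at every record.*

*Proof.* We have $\sum_q\mu_qn_q(w')=\sum_q(\mu_q-\mu_{q-1})w_q'$. The weights are nonnegative and vanish except at records. So this sum is at least $\sum_q\mu_qn_q(w)$, which gives (a). At a record $q$, every rank $z<w_q$ strictly prefers $q$ to all lower versions at $E$, and hence at $G$. This gives (b). ∎

**Lemma A.3.** *A stage technology has a strongly sustainable tariff.*

*Proof.* Let *market $j$* be the market with versions $0,\dots,j$ only. We use induction on $j$, and the case $j=0$ is trivial. Let $T$ be strongly sustainable in market $j-1$, and set $T_j=\infty$.

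The set $\{H\le T:\pi(H)\ge0\}$ contains $T$ and is closed. It is bounded below, because a very negative price makes all payments negative. So it has an element $T^*$ with the lowest price for version $j$. We show that $T^*$ is strongly sustainable in market $j$.

Suppose that $(E,w)$ is a normalized entry against $T^*$ with $\pi(E,w)>0$. It suffices to find a tariff $H$ such that

$$H\le T,\qquad H_j=E_j,\qquad x_j(H)>0,\qquad\pi(H)>0.\tag{5}$$

Indeed, $C$ is continuous where all $j$ coordinates are positive. A small cut in $H_j\le T^*_j$ would then contradict the choice of $T^*$. We repeatedly use the induction hypothesis in this form: no entry against $T$ with top quality below $j$ is profitable.

*Step 1: margins.* The pair $(E,w)$ is also an entry against $T$, so $w_j>0$. Let $k_s$ be the left derivative of $c_s$ at $w_s$. By concavity, there is $f$ such that $C(v)\le f+k\cdot v$ for every profile $v$ of market $j$, with equality at $w$. Apply Lemma A.2 with $K_q=\sum_{s\le q}k_s$. Part (a) shows that a pair $(E',w')$ earns at least $\pi(E,w)$ whenever

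$$w'_q\ge w_q\text{ at every record, and }E'_q=K_q+\mu_q\text{ for every }q\text{ used in }w'.\tag{6}$$

Let $\hat w_s=w_q$, where $q$ is the first record at or above $s$, and let $\hat w_s=0$ if there is none. Only records are used in $\hat w$, so $(E,\hat w)$ is an entry that satisfies (6). It is profitable, so $\hat w_j>0$. Thus $j$ is a record.

*Step 2: gaps.* Let $G_q=\min\{T_q,K_q+\mu_q\}$. Then $E\le G\le T$, and $G=E$ at records. By part (b), $x(G)\ge\hat w$.

Call $q$ a *gap* if it is sold at $G$ and $T_q<K_q+\mu_q$. If there is no gap, $(G,x(G))$ satisfies (6), and $H=G$ satisfies (5). Otherwise let $l$ be the highest gap. Then $G_l=T_l$. Since $l$ is not a record, $l<j$. Define

$$w'_s=\begin{cases}\max\{\hat w_s,\,x_{l+1}(G)\}&\text{if }s\le l,\\ x_s(G)&\text{if }s>l.\end{cases}$$

Since $\hat w_l=\hat w_{l+1}$, we have $w'_l=x_{l+1}(G)$, so version $l$ is not used in $w'$. A used version $q<l$ is a record with $w'_q=w_q$. A used version $q>l$ is sold at $G$ and is not a gap. Hence $(G,w')$ satisfies (6), and $\pi(G,w')>0$.

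*Step 3: exchanging the upper parts.* Define two tariffs and a profile by

| | coordinates $\le l$ | coordinates $>l$ |
|---|---|---|
| $H$ | $T$ | $G$ |
| $E''$ | $G$ | $T$ |
| $w''$ | $w'$ | $x(T)$ |

Some rank $z_0$ strictly prefers $l$ to all other versions at $G$. He also does so at $T$, $H$ and $E''$, which lie above $G$ and agree with it at $l$. At all four tariffs, ranks $z<z_0$ choose versions $q\ge l$, and ranks $z>z_0$ choose versions $q\le l$.

It follows that $x(H)$ equals $x(T)$ up to $l$ and $x(G)$ above $l$. Likewise, $x(E'')$ equals $x(T)$ above $l$. Versions above $l$ are weakly cheaper at $G$ than at $T$, so $x_{l+1}(T)\le x_{l+1}(G)$. Thus $w''$ is a profile.

The pair $(E'',w'')$ is an entry against $T$, once infinite prices are made finite. Used versions $q<l$ are records with $w''_q=w_q$, and $G\ge E$ with equality at records. Rank $w''_l=x_{l+1}(G)\le z_0$ prefers $l$ to lower versions. Each used version $q>l$ is optimal at $E''$ for rank $w_q''$. Since $w''_j=0$, we have $\pi(E'',w'')\le0$.

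If a tariff $B$ has $B_l=T_l$, then for any profile $v$,

$$\pi(B,v)=\Big[\sum_{q<l}B_qn_q(v)+T_lv_l-\sum_{s\le l}c_s(v_s)\Big]+\Big[\sum_{q>l}(B_q-T_l)n_q(v)-\sum_{s>l}c_s(v_s)\Big].$$

The first bracket depends only on coordinates up to $l$, and the second only on coordinates above $l$. Therefore

$$\pi(H)+\pi(E'',w'')=\pi(T)+\pi(G,w')>0.$$

So $\pi(H)>0$. Also $H_j=G_j=E_j$ and $x_j(H)=x_j(G)\ge w_j>0$. Hence $H$ satisfies (5). ∎

**Lemma A.4.** *An investment technology has a strongly sustainable tariff.*

*Proof.* Let $\pi_a$ be defined as $\pi$, with the cost $f(a)+k(a)\cdot w$ in place of $C(w)$. Then $\pi_a\le\pi$. Put $K_q(a)=\sum_{s\le q}k_s(a)$ and

$$\mathcal T_a=\{T\in[0,\infty]^m:T_q\ge T_{q-1}+k_q(a)\text{ for all }q\}.$$

This set is compact and grows with $a$, and $\pi_a(T)$ is continuous on it.

*Claim. If $T\in\mathcal T_a$ and some entry against $T$ has $\pi_a>0$, then some $G\in\mathcal T_a$ has $G\le T$, $G\ne T$ and $\pi_a(G)>0$.*

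Normalize the entry, and apply Lemma A.2 with $K=K(a)$. The tariff $K+\mu$ is in $\mathcal T_a$. It lies below $T$, because $T_q-K_q$ is nondecreasing where $K_q$ is finite, and $T_q=\infty$ elsewhere. Parts (a) and (b) give $\pi_a(K+\mu)>0$. Since $f(a)\ge0$, some sold version has $\mu_q>0$. So $G=K+(1-\varepsilon)\mu$ proves the claim for small $\varepsilon>0$.

Take finitely many investments $a_1<\dots<a_n$, and start from $T^0=(\infty,\dots,\infty)$. Let $T^i$ be a minimal element of the compact set

$$\{G\in\mathcal T_{a_i}:G\le T^{i-1},\ \pi_{a_i}(G)\ge0\},$$

and let $T^i=T^{i-1}$ if the set is empty. Then $T^i\in\mathcal T_{a_i}$ and $\pi(T^i)\ge0$. By the claim, no entry against $T^i$ has $\pi_{a_i}>0$. Lowering a tariff only removes entries, so no entry against $T^n$ is profitable with any of $a_1,\dots,a_n$.

The infimum defining $C$ can be taken over a countable subset of $A$: for each pattern of infinite entries, keep a countable dense set of the vectors $(f(a),k(a))$. Exhaust this subset by increasing finite sets, and let $T$ be a limit point of the resulting tariffs. Upper semicontinuity gives $\pi(T)\ge0$.

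A profitable entry against $T$ has $\pi_a>0$ for some $a$ in the subset. Lower the prices of all its positive versions by the same small amount. It remains profitable, and it is an entry against all late tariffs of the convergent subsequence. This is a contradiction. ∎

**Proof of Theorem 3.** We use three properties of both kinds of technology.

First, they are submodular. This is clear for stage technologies. If investments $a\le a'$ are used for $x$ and $y$, then using $a$ for $x\wedge y$ and $a'$ for $x\vee y$ costs no more.

Second, they are subadditive. This follows from concavity for stage technologies, and from using the larger investment otherwise.

Third, $C$ is upper semicontinuous on the profiles with a given top quality. There it is either continuous or an infimum of affine functions.

*Part (i).* Lemmas A.1, A.3 and A.4 give an equilibrium in which the prices $P_s(x^C_s)$ pass the test at $x^C$. The technology has no crowding out by Proposition 1. Inequality (2) then shows that $x^C\le x^\star$ for every efficient $x^\star$.

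*Part (ii).* Fix a pure-strategy equilibrium. Let $T$ be the tariff of lowest prices and $x=x(T)$. Let $\pi^i$ be the profit of firm $i$. We have $\pi^i\ge0$, because a firm can post infinite prices.

Let $E$ be a tariff at which every buyer is at least as well off as at $T$. Firm $i$ can post $E_q-\varepsilon$ on the versions sold at $E$, and $\infty$ on the others. It then sells to every buyer who buys at $E$, and to a further mass that vanishes with $\varepsilon$. Its top quality is $\tau(x(E))$, so the third property gives $\pi^i\ge\pi(E)$.

Taking $E=T$ and using subadditivity gives $\pi^i\ge\pi(T)\ge\sum_{i'}\pi^{i'}$ for every $i$. With at least two firms, all these profits are zero. So $\pi(E)\le0=\pi(T)$ for every such $E$.

Let $x'$ be monopolist and $y=x\vee x'$. Let $r$ be as in Lemma 1 for $T$, and put $E_q=\sum_{s\le q}P_s(y_s)-r$ for $q\ge1$. If $r>0$, then $x_1=y_1=1$, so subtracting $r$ does not change the profile. Thus $x(E)=y$. By Lemma 1, every buyer is at least as well off at $E$ as at $T$. Hence $\Pi(y)-r\le\Pi(x)-r$.

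Since $C$ is submodular, $\Pi$ is supermodular, and

$$\Pi(x\wedge x')\ge\Pi(x')+\Pi(x)-\Pi(y)\ge\Pi(x').$$

So $x\wedge x'$ is a monopolist profile that lies below $x$. ∎
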